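\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title[Uniqueness of Steady Flows]{On the Uniqueness of Steady Inflow--Outflow Solutions of the Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a stability index, we study steady flow of a viscous, heat-conducting ideal gas through a finite interval. Barker, Melinand, and Zumbrun proved that such a flow exists for all inflow--outflow data and gave numerical evidence that it is unique and stable. We show that the answer depends on the ratio of the heat conductivity $\theta$ to the viscosity $\nu$. If $\theta/\nu\ge\min\{2R,\,2c_p/3\}$, the index is always positive and the steady flow is unique for data of any size. If $\theta/\nu<\min\{2R,\,c_v\}$, the index is negative in a strong-shock limit; there is then an open set of data with at least three steady flows, one of them spectrally unstable. In particular, for $1<\gamma\le 3/2$, uniqueness holds for all data if and only if $\theta\ge 2R\nu$.
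\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Preliminaries}\label{Intro}

\subsection{Introduction}
Gas is pushed into one end of a straight tube at a given density, velocity, and temperature, and is drawn from the other end at a given velocity and temperature. Do these five numbers determine the steady flow inside? In one space dimension the flow obeys the Navier--Stokes equations
\begin{align}
\rho_t+(\rho u)_x&=0,\label{mass}\\
(\rho u)_t+(\rho u^2+p)_x&=\nu u_{xx},\label{momentum}\\
(\rho E)_t+(\rho uE+pu)_x&=\theta T_{xx}+\nu(uu_x)_x\label{energy}
\end{align}
on $0<x<1$, with boundary conditions
\begin{equation}\label{bc}
(\rho,u,e)|_{x=0}=(\rho_0,u_0,e_0),\qquad (u,e)|_{x=1}=(u_1,e_1).
\end{equation}
Here $\rho$, $u$, $p$, $T$, and $e$ are density, velocity, pressure, temperature, and specific internal energy, and $E=e+u^2/2$. The viscosity $\nu$ and the heat conductivity $\theta$ are positive constants. The gas is ideal and polytropic:
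$$p=\Gamma\rho e,\qquad e=c_vT,\qquad \gamma=1+\Gamma,\qquad R=\Gamma c_v,\qquad c_p=\gamma c_v,$$
with $\Gamma,c_v>0$. The five numbers in \eqref{bc} are positive and otherwise arbitrary. By a \emph{steady solution} we mean a time-independent classical solution with $\rho,e>0$.

For isentropic flow, Melinand and Zumbrun \cite{MeZ} proved that there is exactly one steady solution. For the full system \eqref{mass}--\eqref{bc}, Barker, Melinand, and Zumbrun \cite{BMZ} proved existence for all data by a degree argument. They reduced uniqueness to the nonvanishing of a Jacobian, related this Jacobian to an Evans function, and reported computations indicating that for the ideal gas the steady solution is unique and stable. They also gave an example of nonuniqueness, but for an artificial equation of state. Local uniqueness and stability at small amplitude hold for general symmetrizable systems \cite{BMZ2}. For the ideal gas with large data, we know of neither a proof of uniqueness nor a counterexample. We give both, in different ranges of $\theta/\nu$, and the two ranges are complementary when $\gamma\le3/2$.

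Our approach comes from the study of detonation waves by Lyng and Zumbrun \cite{LyZ}, which builds on \cite{Ev,AGJ,GZ}. One compares the signs of an Evans function at zero and at infinite frequency, and obtains a \emph{stability index} that depends only on the geometry of the profile equation. The index is then evaluated on a singular orbit, whose orientation is known. In the present problem the index is also the sign with which a solution is counted in the degree. It therefore decides uniqueness, as well as detecting instability.

The closest precedent for our counterexample is due to Serre and Zumbrun \cite{SeZ}; see also \cite{Z}. They used a stability index to find unstable boundary layers on a half-line, cut from shock profiles of a perfect gas in which viscosity dominates heat conduction. Our unstable solutions live on a bounded interval, join a strong shock layer to an outflow layer, and exist for every $\gamma>1$. On the whole line, by contrast, sufficiently strong shock layers are spectrally stable \cite{Hu}.

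\subsection{Plan of the Paper}
The rest of Section~\ref{Intro} sets up the steady equations and states the results. In Section~\ref{index} we define the index and reduce it to one integral of an adjoint solution. In Section~\ref{positive} we show that this integral is positive when $\theta/\nu$ is large enough. In Section~\ref{negative} we evaluate it on a singular orbit and find that it can be negative. Appendix~\ref{app} contains the a priori bounds needed for the degree.

\subsection{The Steady Problem}
Set
$$h=\frac{\theta}{c_v\nu},\qquad L=\frac{\rho_0u_0}{\nu}.$$
Multiply $x$ and $t$ by the Reynolds number $L$, and divide $\rho$ by $\rho_0u_0$. The interval becomes $[0,L]$, and the coefficients $\nu$ and $\theta/c_v$ become $1$ and $h$. A steady solution then has $\rho=1/u$, and one integration gives
\begin{equation}\label{ode}
u'=u+p-c_1,\qquad he'=e-\frac{u^2}{2}+c_1u-c_2,\qquad p=\frac{\Gamma e}{u},
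\end{equation}
where $c=(c_1,c_2)$ is an unknown constant vector. Thus the \emph{data} are $(L,u_0,e_0,u_1,e_1)\in(0,\infty)^5$. We seek $c$ such that the solution of \eqref{ode} starting at $(u_0,e_0)$ remains in the quadrant $u,e>0$ and reaches $(u_1,e_1)$ at $x=L$.

We shall use two other forms of \eqref{ode}. With $\sigma=c_1-u$ and $c_3=c_2-c_1^2/2$,
\begin{equation}\label{odesigma}
u'=p-\sigma,\qquad he'=e-\frac{\sigma^2}{2}-c_3.
\end{equation}
In particular,
\begin{equation}\label{mono}
u'>0\quad\text{wherever}\quad u\ge c_1.
\end{equation}
With $U=u^2/2$ and $H=he+U$,
\begin{equation}\label{odeUH}
U'=2U+\Gamma e-c_1u,\qquad H'=\gamma e+U-c_2.
\end{equation}
For $h=\gamma$ the last equation decouples; this is the classical case of Becker \cite{Be}.

\subsection{Existence of Steady Solutions}
Let $\mathcal M$ be the open set of those $(L,u_0,e_0,c_1,c_2)$ for which the initial value problem for \eqref{ode} has a positive solution on $[0,L]$. Define
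$$\Pi:\mathcal M\to(0,\infty)^5,\qquad \Pi(L,u_0,e_0,c_1,c_2)=(L,u_0,e_0,u(L),e(L)).$$
The steady solutions with given data are the preimages of those data under $\Pi$. The Jacobian determinant of $\Pi$ is $J/(hu(L))$, where
\begin{equation}\label{J}
J=\det\frac{\partial(U(L),H(L))}{\partial(c_1,c_2)}.
\end{equation}
The next proposition is essentially the existence theorem of \cite{BMZ}. We prove it in this form in Appendix~\ref{app}.

\begin{prop}\label{degree}
The map $\Pi$ is proper and has degree one. In particular, if $J\ne0$ at every steady solution with given data, then these solutions are finite in number, and $\sum\sgn J=1$.
\end{prop}

\subsection{Discussion}
\subsubsection{Stability Conditions}
A steady solution is \emph{spectrally unstable} if the linearization of \eqref{mass}--\eqref{bc} about it has an eigenvalue with positive real part. The eigenvalues are the zeros of an entire function $D(\lam)$, real for real $\lam$, which is defined in Section~\ref{index}. The stability index is
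$$\tilde\Gamma=\sgn D(0)D(+\infty).$$
It involves $D(0)$, and not $D'(0)$ as for traveling waves, because the boundaries remove the translational eigenvalue. If $\tilde\Gamma=-1$, there is a positive eigenvalue. If $\tilde\Gamma=+1$, then zero is not an eigenvalue and the number of positive zeros of $D$, counted with multiplicity, is even.

\subsubsection{Results}
\begin{thm}\label{unique}
Suppose that
\begin{equation}\label{hypU}
h\ge\min\{2\Gamma,\,2\gamma/3\},\quad\text{that is,}\quad \theta/\nu\ge\min\{2R,\,2c_p/3\}.
\end{equation}
Then for all positive data, \eqref{mass}--\eqref{bc} has exactly one steady solution. It depends smoothly on the data, and its stability index is $+1$.
\end{thm}

\begin{thm}\label{nonunique}
Suppose that
\begin{equation}\label{hypN}
h<2\Gamma\ \text{ and }\ h\le1,\quad\text{that is,}\quad \theta/\nu<2R\ \text{ and }\ \theta/\nu\le c_v.
\end{equation}
Then there is a nonempty open set $\mathcal O\subset(0,\infty)^4$ with the following property. For each $(u_0,e_0,u_1,e_1)\in\mathcal O$ and every sufficiently large $L$, there are at least two steady solutions, and one of them has a positive real eigenvalue. Moreover, every neighborhood of such data $(L,u_0,e_0,u_1,e_1)$ contains a nonempty open set of data with at least three steady solutions, one of them spectrally unstable.
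\end{thm}

When $\gamma\le3/2$ we have $2\Gamma\le1\le 2\gamma/3$ only at the endpoint $\gamma=3/2$, but always $2\Gamma\le\min\{1,\,2\gamma/3\}$. Conditions \eqref{hypU} and \eqref{hypN} are then complementary.

\begin{cor}\label{sharp}
Let $1<\gamma\le3/2$. The steady solution of \eqref{mass}--\eqref{bc} is unique for all data if and only if $\theta\ge2R\nu$.
\end{cor}

In a three-dimensional gas, $\nu=4\mu/3+\zeta$, where $\mu$ and $\zeta$ are the shear and bulk viscosities. If $\zeta=0$, then \eqref{hypU} holds for every $\gamma$ as soon as the Prandtl number $c_p\mu/\theta$ is at most $9/8$. This includes the value $4\gamma/(9\gamma-5)$ given by Eucken's formula. Bulk viscosity changes the picture. For a diatomic gas, $\gamma=7/5$, uniqueness fails exactly when $c_p\nu/\theta>7/4$.

Taking $L$ large with $h$ fixed amounts to letting $\nu$ and $\theta$ vanish together, so the nonuniqueness persists in the limit of small dissipation. Also, our solutions solve the three-dimensional equations in a straight duct with insulated, perfectly slipping walls. Theorem~\ref{nonunique} thus gives nonuniqueness for that problem as well.

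\subsubsection{Extensions}
For $\gamma>3/2$ our results leave open the window $1<h<2\gamma/3$; for a monatomic gas this is $1<h<10/9$. A solution with $J<0$ persists under small changes of $h$, so nonuniqueness does extend some way past $h=1$. We do not determine how far. Nor do we prove that the solution in Theorem~\ref{unique} is stable. The theorem shows only that, as the data vary, no eigenvalue can cross the imaginary axis at the origin.

\section{The Stability Index}\label{index}
Throughout this section $h>0$ is arbitrary, and $(u,e)$ is a fixed positive solution of \eqref{ode} on $[0,L]$.

\subsection{Linearized Equations}
In the scaled variables, \eqref{momentum} and \eqref{energy} are equivalent to
$$\rho(u_t+uu_x)+p_x=u_{xx},\qquad \rho(e_t+ue_x)+pu_x=he_{xx}+u_x^2.$$
Let $e^{\lam t}(r,a,b)$ be a perturbation of $(\rho,u,e)$. Write $j=ur+\rho a$ and $P=\Gamma(er+\rho b)$ for the perturbations of mass flux and pressure. The eigenvalue equations are
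\begin{align}
\lam r+j'&=0,\label{ev1}\\
\lam\rho a+u'j+a'+P'&=a'',\label{ev2}\\
\lam\rho b+e'j+b'+pa'+u'P&=hb''+2u'a',\label{ev3}
\end{align}
with $r=a=b=0$ at $x=0$ and $a=b=0$ at $x=L$. Since $u>0$, they form a first order system for $(j,a,b,a',b')$ whose coefficients are real polynomials in $\lam$.

\subsection{The Evans Function}
Let $(r_i,a_i,b_i)$, $i=1,2$, be the solutions of \eqref{ev1}--\eqref{ev3} that vanish at $x=0$ and have $(a_i',b_i')(0)$ equal to $(1,0)$ and $(0,1)$, respectively.

\begin{defn}
The \emph{Evans function} is $D(\lam)=(a_1b_2-a_2b_1)|_{x=L}$.
\end{defn}

It is entire and real on $\R$, and its zeros are the eigenvalues.

\subsubsection{Calculation of $D(0)$}
The link between $D(0)$ and the shooting map is taken from \cite{BMZ}.

\begin{lemma}\label{Dzero}
$D(0)=J/u(L)$.
\end{lemma}
\begin{proof}
At $\lam=0$, the solutions that vanish at $x=0$ are the derivatives with respect to $c$ of the steady solutions with the given inflow state. Hence $D(0)$ is the Jacobian of $(u,e)(L)$ with respect to $(u',e')(0)$. By \eqref{ode}, the Jacobian of $(u',e')(0)$ with respect to $c$ is $1/h$. The Jacobian of $(U,H)$ with respect to $(u,e)$ is $hu$. The chain rule gives the result.
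\end{proof}

\subsubsection{Large $\lam$ Behavior}
\begin{lemma}\label{Dlarge}
$D(\lam)>0$ for all sufficiently large real $\lam$.
\end{lemma}
\begin{proof}
Let $D(\lam;\ell)$ be the Evans function of the restriction of the profile to $[0,\ell]$, where $0<\ell\le L$. Suppose that it vanishes at a real $\lam$, and let $(r,a,b)$ be a real eigenfunction. Multiply \eqref{ev1}--\eqref{ev3} by $r$, $a$, and $b$, respectively, and integrate over $[0,\ell]$. Integrating $(ur)'r$, $P'a$, $a''a$, and $b''b$ by parts gives
\begin{multline*}
\lam\int(r^2+\rho a^2+\rho b^2)+\int(a'^2+hb'^2)+\tfrac12(ur^2)(\ell)\\
\le C\int(|r|+|a|+|b|)(|r|+|a|+|b|+|a'|+|b'|),
\end{multline*}
with $C$ independent of $\ell$. By Young's inequality, $\lam\le\Lambda$ for some $\Lambda$ independent of $\ell$. Now fix $\lam>\Lambda$. Then $D(\lam;\ell)$ is continuous and nonzero for $0<\ell\le L$, and equals $\ell^2+O(\ell^3)$ for small $\ell$. It is therefore positive at $\ell=L$.
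\end{proof}

\begin{prop}\label{indexJ}
The stability index is $\tilde\Gamma=\sgn J$. In particular, a steady solution with $J<0$ has a positive real eigenvalue.
\end{prop}
\begin{proof}
Combine Lemmas~\ref{Dzero} and~\ref{Dlarge} with the intermediate value theorem.
\end{proof}

\subsection{Reduction of $J$}
Set
$$\beta=\frac\Gamma h,\qquad k=\frac\gamma h,\qquad z=\frac{c_1}{u},\qquad q=2-z-\beta.$$
For any pair of functions $(y,K)$, define the residuals
\begin{equation}\label{res}
R_1=y'-qy-\beta K,\qquad R_2=K'-kK+(k-1)y.
\end{equation}
Differentiating \eqref{odeUH} shows that the variation $(y,K)$ of $(U,H)$ produced by a variation $(A,B)$ of $(c_1,c_2)$ satisfies
\begin{equation}\label{var}
R_1=-uA,\qquad R_2=-B.
\end{equation}
The adjoint equations are
\begin{equation}\label{adj}
f'=-qf+(k-1)g,\qquad g'=-\beta f-kg.
\end{equation}
For each solution of \eqref{adj} and each pair $(y,K)$,
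\begin{equation}\label{green}
(fy+gK)'=fR_1+gR_2.
\end{equation}

Two pairs come from the symmetries of the steady equations. Translation gives $(U',H')$, whose residuals vanish. Scaling gives $(U,H)$, whose residuals are
\begin{equation}\label{scaling}
R_1=-c_1u/2,\qquad R_2=-c_2.
\end{equation}

Where $g\ne0$, the ratio $\chi=-f/g$ solves the Riccati equation
\begin{equation}\label{riccati}
\begin{split}
\chi'=\mathcal R(x,\chi)&:=-(k-1)+(k-q)\chi-\beta\chi^2\\
&=(z-1)\chi+(\chi-1)(k-1-\beta\chi).
\end{split}
\end{equation}
When $k>1$, solutions of \eqref{adj} tend to rotate about the origin. The next lemma says that the positivity of $u$ and $e$ leaves them too little room to do so.

\begin{lemma}\label{rotation}
Let $(f,g)$ solve \eqref{adj}, with $g(x_*)=0$ and $f(x_*)>0$ for some $x_*\in[0,L]$. Then $f>0>g$ on $(x_*,L]$. Consequently, $g$ has at most one zero for every nontrivial solution of \eqref{adj}.
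\end{lemma}
\begin{proof}
Suppose that $f$ has a first zero $x_2>x_*$. Since $(e^{kx}g)'=-\beta e^{kx}f$, we have $g<0$ on $(x_*,x_2]$. It is enough to rule out such a point $x_2$. If $k\le1$, then $f'\ge-qf$ on $[x_*,x_2]$, which is a contradiction.

Let $k>1$. Then $\chi\to+\infty$ as $x\downarrow x_*$, and $\chi(x_2)=0$. For positive functions $y$ and $K$, \eqref{res} gives
$$(K/y)'=\mathcal R(x,K/y)-\frac{KR_1-yR_2}{y^2}.$$
Suppose that we can find positive $y,K$ on $[0,L]$ with
\begin{equation}\label{barrier}
KR_1-yR_2\ge0.
\end{equation}
Then $K/y$ is a subsolution of \eqref{riccati}, so $\chi>K/y>0$ on $(x_*,x_2]$, again a contradiction. We construct $y$ and $K$ in three cases.

If $c_1<0$ and $c_2<0$, take $(y,K)=(U',H')$, which is positive by \eqref{odeUH}. If $c_1<0$ and $c_2\ge0$, take $(y,K)=(U,H)$ and use \eqref{scaling}.

If $c_1\ge0$, so that $z\ge0$, take
$$y=\Gamma e+\frac{\sigma^2}{2},\qquad K=(\gamma-h)(e+n),$$
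with a constant $n\ge0$. By \eqref{odesigma} and $\sigma/u=z-1$,
$$y'=\beta\Big(e-\frac{\sigma^2}{2}-c_3\Big)-(z-1)\Gamma e+\sigma^2.$$
The terms in $e$ cancel from both residuals, and we find
$$R_1=\frac{z\sigma^2}{2}-\beta c_3-\beta(\gamma-h)n,\qquad R_2=-(k-1)(c_3+\gamma n).$$
When $c_3<0$, choose $n=-c_3/\gamma$. Then $R_2=0$ and $R_1=z\sigma^2/2-\Gamma c_3/\gamma>0$. When $c_3\ge0$, choose $n=0$. Since $\beta(\gamma-h)=\Gamma(k-1)$,
$$KR_1-yR_2=\frac{\sigma^2}{2}\big((\gamma-h)ez+(k-1)c_3\big)\ge0.$$
So \eqref{barrier} holds in every case.
\end{proof}

By the lemma, a nontrivial solution with $g(0)=0$ has $\int_0^Lg\ne0$. Hence the solutions with $\int_0^Lg=0$ form a line. For a nontrivial one, $g$ has exactly one zero $x_*$, which lies in $(0,L)$.

\begin{defn}
The \emph{balanced solution} of \eqref{adj} is the solution, unique up to a positive factor, with $\int_0^Lg\,dx=0$ and $f(x_*)>0$.
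\end{defn}

For the balanced solution, $g>0$ on $[0,x_*)$, and $f>0>g$ on $(x_*,L]$.

\begin{prop}\label{reduction}
Let $(f,g)$ be the balanced solution. Then
$$\tilde\Gamma=\sgn J=\sgn I,\qquad I:=\int_0^Luf\,dx.$$
\end{prop}
\begin{proof}
Let $(\hat f,\hat g)$ solve \eqref{adj} with initial value $(-1,0)$. By Lemma~\ref{rotation}, $\hat g>0$ on $(0,L]$. The Wronskian $f\hat g-\hat fg$ is positive at $x_*$, hence everywhere. Integrating \eqref{green} for variations \eqref{var} that vanish at $x=0$, we obtain
$$\begin{pmatrix}f&g\\ \hat f&\hat g\end{pmatrix}_{|x=L}\frac{\partial(U(L),H(L))}{\partial(c_1,c_2)}
=-\begin{pmatrix}I&0\\ \int u\hat f&\int\hat g\end{pmatrix}.$$
Now take determinants.
\end{proof}

\section{Positivity of the Index}\label{positive}

\begin{prop}\label{Ipos}
If \eqref{hypU} holds, then $I>0$ for every steady solution.
\end{prop}

\begin{proof}
Let $(f,g)$ be the balanced solution. We know that $f>0$ on $[x_*,L]$. If $k\le1$, then $f'+qf\le0$ on $[0,x_*]$, so $f>0$ there too, and $I>0$.

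From now on let $k>1$. At a zero of $f$ in $[0,x_*)$ we have $f'=(k-1)g>0$. So either $f>0$ on $(0,L]$, and we are done, or there is a point $x_f\in(0,x_*)$ with $f<0$ on $[0,x_f)$ and $f>0$ on $(x_f,L]$. There are two cases.

\smallskip
\emph{Case 1: $u(x_f)\ge c_1$.} By \eqref{mono}, $u\le u(x_f)$ to the left of $x_f$, and $u\ge u(x_f)$ to the right. Integrating the second equation of \eqref{adj}, we conclude that
$$I\ge u(x_f)\int_0^Lf\,dx=\frac{u(x_f)}{\beta}\big(g(0)-g(L)\big)>0.$$

\smallskip
\emph{Case 2: $u(x_f)<c_1$.} Then $c_1>0$, and $u<c_1$ on $[0,x_f]$ by \eqref{mono}. Put
$$\omega=\min\{1,\,(k-1)/\beta\}>0.$$
Hypothesis \eqref{hypU} says that $\beta\le1/2$ or $k\le3/2$. Equivalently,
\begin{equation}\label{omega}
\omega\le\frac1{2\beta}.
\end{equation}
Since $\int g=0$,
\begin{equation}\label{split}
I=\int_0^{x_*}(uf+\omega c_1g)\,dx+\int_{x_*}^L(uf+\omega c_1g)\,dx.
\end{equation}
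We show that both terms are positive.

On $[0,x_f]$ we have $z>1$, so $\mathcal R(x,\omega)=(z-1)\omega>0$ by \eqref{riccati}. Thus $\chi$ can cross the level $\omega$ only upward. Since $\chi(x_f)=0$, it follows that $\chi<\omega$ on $[0,x_f]$. Therefore
$$uf+\omega c_1g=g(\omega c_1-u\chi)>0\quad\text{on }[0,x_f].$$
On $(x_f,x_*)$, both $f$ and $g$ are positive. So the first term of \eqref{split} is positive.

For the second term we complete a square, as in the usual proof of Hardy's inequality. Let
$$w=\tfrac12(1-e^{x-L}),\qquad y=c_1w^2,\qquad K=c_1\Big(\frac w\beta+w^2\Big).$$
Then $0\le w<1/2$ and $w'=w-1/2$. The residuals \eqref{res} are
$$R_1=c_1(zw^2-2w),\qquad R_2=-c_1\Big(\frac1{2\beta}+w(1-w)+\frac{k-1}{\beta}\,w\Big).$$
Using $z=c_1/u$ and \eqref{omega}, we get
$$u+R_1=\frac{(u-c_1w)^2}{u}\ge0,\qquad \omega c_1+R_2\le0.$$
Integrate \eqref{green} over $[x_*,L]$. Since $y(L)=K(L)=g(x_*)=0$,
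$$\int_{x_*}^L(uf+\omega c_1g)\,dx=f(x_*)y(x_*)+\int_{x_*}^L\big(f(u+R_1)+g(\omega c_1+R_2)\big)\,dx.$$
The right side is positive, because $f>0>g$ on $(x_*,L]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
By Propositions~\ref{reduction} and~\ref{Ipos}, every steady solution has $J>0$ and $\tilde\Gamma=+1$. By Proposition~\ref{degree}, there is exactly one for each choice of data. The inverse function theorem gives smooth dependence.
\end{proof}

\section{The Strong-Shock Limit}\label{negative}
We now evaluate the index for long orbits that pass close to a saddle point of \eqref{ode}.

\subsection{The Singular Orbit}
All orbits in this section lie in the region $\sigma>0$, where it is convenient to return to the variables $(u,e)$. Their variation $(a,b)$ satisfies
\begin{equation}\label{varab}
\begin{pmatrix}a\\b\end{pmatrix}'=M\begin{pmatrix}a\\b\end{pmatrix}+\begin{pmatrix}-A\\(uA-B)/h\end{pmatrix},\qquad
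M=\begin{pmatrix}1-p/u&\Gamma/u\\ \sigma/h&1/h\end{pmatrix}.
\end{equation}
The off-diagonal entries of $M$ are positive, and $(u',e')$ solves the homogeneous system. So, as long as $\sigma>0$, the sign pattern $u',e'<0$ persists for increasing $x$, and the pattern $u'<0<e'$ persists for decreasing $x$.

Put $F=u(f+g)$ and $\Psi=(F,g)$. Since $y=ua$ and $K=hb+ua$, we have $fy+gK=Fa+hgb$. The adjoint system \eqref{adj} becomes
\begin{equation}\label{adjF}
F'=\Big(\frac pu-1\Big)F-\sigma g,\qquad g'=-\frac\beta uF-\frac gh.
\end{equation}
Applying \eqref{green} to the translation and scaling pairs gives
\begin{gather}
Fu'+hge'=\text{constant},\label{wronskian}\\
S'=-c_1uf-2c_2g,\qquad S:=Fu+2hge.\label{S}
\end{gather}
In particular, the balanced solution satisfies
\begin{equation}\label{IS}
c_1I=S(0)-S(L).
\end{equation}

\begin{defn}
A \emph{singular orbit} for $(u_0,e_0,u_1,e_1)$ consists of a value of $c$, a hyperbolic saddle $Q$ of \eqref{ode} in the open quadrant, and two positive solutions:
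\begin{enumerate}
\item an \emph{incoming} one on $[0,\infty)$, going from $(u_0,e_0)$ to $Q$, with $u'<0<e'$;
\item an \emph{outgoing} one on $(-\infty,0]$, going from $Q$ to $(u_1,e_1)$, with $u',e'<0$.
\end{enumerate}
\end{defn}

Both pieces lie in $\sigma>0$ by \eqref{mono}, and $\sigma=p>0$ at $Q$. Let $\mu_s<0<\mu_u$ be the eigenvalues of $M$ at $Q$. Along each piece put $m(x)=\exp(-\int_0^x\operatorname{tr}M)$. By Abel's formula,
\begin{equation}\label{Psipm}
\Psi^-=n_-m\,(he',-u'),\qquad \Psi^+=n_+m\,(-he',u')
\end{equation}
solve \eqref{adjF} along the incoming and the outgoing piece, respectively. They decay like $e^{-\mu_ux}$ as $x\to+\infty$ and like $e^{-\mu_sx}$ as $x\to-\infty$. We choose the constants $n_\pm>0$ so that $\int g^-=1$ and $\int g^+=-1$. The limiting form of \eqref{IS} is
\begin{equation}\label{Delta}
\Delta:=S^-(0)-S^+(0),
\end{equation}
where $S^\pm$ is formed from $\Psi^\pm$.

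\subsection{The Index Near a Singular Orbit}
\begin{prop}\label{gluing}
Suppose that $(u_0,e_0,u_1,e_1)$ has a singular orbit with $\Delta\ne0$. Then all nearby quadruples have a singular orbit with the same sign of $\Delta$. Moreover, for every sufficiently large $L$ there is a steady solution with data $(L,u_0,e_0,u_1,e_1)$ and $\tilde\Gamma=\sgn\Delta$.
\end{prop}

\begin{proof}
Let $c^*$ be the parameter of the singular orbit.

\smallskip
\emph{Step 1: transversality.} For $c$ near $c^*$, the stable manifold of the saddle $Q(c)$ meets the line $u=u_0$ at a height $e^-(c)$ near $e_0$. The unstable manifold meets $u=u_1$ at a height $e^+(c)$ near $e_1$. These are smooth functions of $c$, $u_0$, and $u_1$.

We differentiate them by Melnikov's method. The derivatives with respect to $c$ of the two half-orbits are bounded solutions of \eqref{varab} with $a(0)=0$. Put $I^\pm=\int uf^\pm$. Integrating \eqref{green} over each half-line gives
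$$hg^-(0)\nabla_ce^-=(I^-,1),\qquad hg^+(0)\nabla_ce^+=(-I^+,1).$$
Integrating \eqref{S} gives $c_1I^-+2c_2=S^-(0)$ and $c_1I^+-2c_2=-S^+(0)$. Hence
$$\Delta=c_1(I^-+I^+)=c_1h^2g^-(0)g^+(0)\det\frac{\partial(e^-,e^+)}{\partial(c_1,c_2)},$$
where $g^-(0)>0>g^+(0)$. The first assertion now follows from the implicit function theorem and the continuity of this determinant. It also follows that $\xi^-=e^-(c)-e_0$ and $\xi^+=e^+(c)-e_1$ are coordinates for $c$ on a square $|\xi^\pm|\le\delta$.

\smallskip
\emph{Step 2: existence.} Changing the sign of $\xi^-$ if necessary, we may assume that $\xi^->0$ places $(u_0,e_0)$ on that side of the stable manifold from which orbits leave the saddle along the outgoing branch. Let $0<\xi^-\le\delta_1$ and $|\xi^+|\le\delta$, with $\delta_1$ small. The orbit of $(u_0,e_0)$ then follows the stable manifold, passes $Q(c)$, and follows the outgoing branch. It crosses $u=u_1$ transversally at some $x=\ell(c)$, at a height $e^+(c)+d(c)$.

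The functions $\ell$ and $d$ are continuous. As $\xi^-\downarrow0$ we have $\ell\to\infty$ and $d\to0$, uniformly in $\xi^+$. Take $\delta_1$ so small that $|d|<\delta$. Let $L$ exceed the maximum of $\ell$ on $\xi^-=\delta_1$, and choose $\delta_2\in(0,\delta_1)$ with $\ell>L$ on $\xi^-=\delta_2$. By the Poincar\'e--Miranda theorem, the equations
$$\ell(c)=L,\qquad \xi^++d(c)=0$$
have a solution in $[\delta_2,\delta_1]\times[-\delta,\delta]$. This gives a steady solution with the required data.

As $L\to\infty$ we must have $\xi^-\to0$. Hence $\xi^+\to0$ and $c\to c^*$. These solutions therefore converge to the incoming piece near $x=0$, and, after a shift by $L$, to the outgoing piece near $x=L$. For each neighborhood $N$ of $Q$ there is an $X$ such that, for all large $L$, they lie in $N$ on $[X,L-X]$.

\smallskip
\emph{Step 3: the index.} Along the solution of Step 2, let $\Psi_L^-$ and $\Psi_L^+$ solve \eqref{adjF} with
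$$\Psi_L^-(L)=(1,0),\qquad \Psi_L^+(0)=(1,0).$$
Since $\sigma>0$, we have $F_L^\pm>0$ and $g_L^->0>g_L^+$ on $(0,L)$. With $G_L^\pm=\int_0^L|g_L^\pm|$, the balanced solution is therefore $\Psi_L^-/G_L^-+\Psi_L^+/G_L^+$. By \eqref{IS},
\begin{equation}\label{IL}
c_1I=\frac{S_L^-(0)-u_1}{G_L^-}-\frac{S_L^+(L)-u_0}{G_L^+}.
\end{equation}

Consider the first fraction. We have $-(\Psi_L^-)'=\tilde M\Psi_L^-$, where
$$\tilde M=\begin{pmatrix}1-p/u&\sigma\\ \beta/u&1/h\end{pmatrix}$$
has positive off-diagonal entries and the same eigenvalues as $M$. At $Q$ it has a left eigenvector $\phi$ with positive entries for the eigenvalue $\mu_u$. If $N$ is small and $L$ is large, then
$$-(\phi\cdot\Psi_L^-)'\ge\tfrac12\mu_u\,\phi\cdot\Psi_L^-\quad\text{on }[X,L-X].$$
Using Gronwall's inequality on the two remaining intervals, we obtain
\begin{equation}\label{decay}
|\Psi_L^-(x)|\le Ce^{-\mu_ux/2}|\Psi_L^-(0)|,\qquad 0\le x\le L,
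\end{equation}
with $C$ independent of $L$. Taking $x=L$ shows that $|\Psi_L^-(0)|\to\infty$.

The constant in \eqref{wronskian} equals $u'(L)$, which stays bounded. So every limit of the unit vector $\Psi_L^-(0)/|\Psi_L^-(0)|$ is nonnegative and orthogonal to the vector $(u',he')(0)$ of the incoming piece. By \eqref{Psipm}, the limit is $\Psi^-(0)/|\Psi^-(0)|$. Continuous dependence, \eqref{decay}, and dominated convergence now give
$$G_L^-/|\Psi_L^-(0)|\to1/|\Psi^-(0)|.$$
Thus the first fraction in \eqref{IL} tends to $S^-(0)$.

The second fraction is treated in the same way, with $x$ reversed. The nonnegative vector $(F_L^+,-g_L^+)$ solves a system whose matrix has positive off-diagonal entries and, at $Q$, the positive eigenvalue $-\mu_s$. Hence $|\Psi_L^+(x)|\le Ce^{\mu_s(L-x)/2}|\Psi_L^+(L)|$, and the constant in \eqref{wronskian} is $u'(0)$. The second fraction therefore tends to $S^+(0)$. We conclude that $c_1I\to\Delta$, and Proposition~\ref{reduction} applies.
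\end{proof}

\subsection{Evaluation of $\Delta$}
Take $c=(1,1/2)$, so that $c_3=0$ and $\sigma=1-u$. Then \eqref{odesigma} reads
\begin{equation}\label{strong}
u'=p-\sigma,\qquad he'=e-\sigma^2/2.
\end{equation}
This is the shock layer problem of Gilbarg \cite{Gi} at infinite Mach number. Its rest points are the cold upstream state $(1,0)$ and
$$Q=\Big(\frac{\Gamma}{2+\Gamma},\ \frac{2}{(2+\Gamma)^2}\Big).$$
At $Q$ we have $p/u=2/\Gamma$, and so $\det M=(1-2\gamma/\Gamma)/h<0$. Thus $Q$ is a saddle. Since the off-diagonal entries of $M$ are positive, the components of the unstable eigenvector have the same sign, and those of the stable eigenvector have opposite signs. One branch of the unstable manifold therefore has $u',e'<0$, and one branch of the stable manifold has $u'<0<e'$. Any point $(u_1,e_1)$ on the first branch and any point $(u_0,e_0)$ on the second define a singular orbit.

\begin{lemma}\label{outflow}
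If $h<2\Gamma$, then $(u_1,e_1)$ can be chosen so that $S^+(0)>0$.
\end{lemma}
\begin{proof}
By \eqref{Psipm},
$$S^+=-hn_+m\,(ue'-2eu')=-hn_+m\,u^3(e/u^2)'.$$
So we need a point of the outgoing branch at which $(e/u^2)'<0$. Suppose that there is none, and follow the branch for as long as it stays in the open quadrant. Then $e\ge\kappa u^2$ for some $\kappa>0$. Also $e<u/\Gamma$, since $p<\sigma<1$.

The quantity $he'=e-\sigma^2/2$ is negative and decreasing, so the branch leaves the quadrant at a finite $x_e$. By the two bounds on $e$, it leaves at the origin. Since $|u'|\le1$, we have $u\le x_e-x$, and hence $\int^{x_e}dx/u=\infty$. On the other hand,
$$up'=\Gamma e'-pu'=\beta\Big(e-\frac{\sigma^2}{2}\Big)+p(\sigma-p)\le\beta e+\sigma^2\Big(\frac14-\frac\beta2\Big).$$
As $x\to x_e$ the right side tends to $1/4-\beta/2$, which is negative because $h<2\Gamma$. It follows that $p\to-\infty$, which is absurd.
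\end{proof}

\begin{lemma}\label{inflow}
As $x\to-\infty$, the incoming branch tends to $(1,0)$. If $h\le1$, then $S^-(0)\to0$ as $(u_0,e_0)\to(1,0)$ along this branch.
\end{lemma}
\begin{proof}
For decreasing $x$, the branch is monotone, with $u$ increasing, and satisfies $\sigma^2/2<e<u\sigma/\Gamma$. These inequalities keep it in a compact set on which \eqref{strong} is smooth, and allow it to approach $\sigma=0$ only at the rest point $(1,0)$. It therefore exists for all negative $x$ and converges to a rest point other than $Q$, that is, to $(1,0)$.

The ratio $\tau=e/\sigma$ lies in $(0,1/\Gamma)$. For $h\le1$ it satisfies
$$\tau'=\Big(\frac1h-1\Big)\tau+\frac{\Gamma\tau^2}{u}-\frac{\sigma}{2h}\ge\Gamma\tau^2-\frac\sigma{2h}.$$
Fix $\varepsilon>0$. For sufficiently negative $x$ we have $\tau'\ge\Gamma\varepsilon^2/2$ whenever $\tau\ge\varepsilon$. So, as $x$ decreases, $\tau$ falls below $\varepsilon$ and stays there. Thus $\tau\to0$ as $x\to-\infty$. By \eqref{Psipm},
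$$\frac{F^-(0)}{g^-(0)}=\frac{he'}{|u'|}\Big|_{(u_0,e_0)}\le\frac{\tau}{1-\Gamma\tau/u}\Big|_{(u_0,e_0)}\longrightarrow0$$
as $(u_0,e_0)\to(1,0)$.

The coefficients of \eqref{adjF} are bounded on the whole branch, and $F^-(0)\le g^-(0)$ once $(u_0,e_0)$ is close to $(1,0)$. Hence $g^-\ge g^-(0)/2$ on an interval $[0,x_1]$, with $x_1>0$ independent of $(u_0,e_0)$. Since $g^->0$ and $\int g^-=1$, this gives $g^-(0)\le2/x_1$. Therefore
$$S^-(0)=g^-(0)\Big(u_0\frac{F^-(0)}{g^-(0)}+2he_0\Big)\longrightarrow0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonunique}]
Fix $(u_1,e_1)$ by Lemma~\ref{outflow}. The number $S^+(0)>0$ does not depend on $(u_0,e_0)$. By Lemma~\ref{inflow} we can then choose $(u_0,e_0)$ so that $\Delta<0$. Proposition~\ref{gluing} provides a neighborhood $\mathcal O$ of this quadruple such that, for each point of $\mathcal O$ and all large $L$, there is a steady solution with $J<0$. By Proposition~\ref{indexJ}, it has a positive real eigenvalue. By Proposition~\ref{degree}, it cannot be the only solution with its data.

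Finally, by the inverse function theorem, all data in a neighborhood of $(L,u_0,e_0,u_1,e_1)$ have a solution with $J<0$. The regular values of $\Pi$ are dense by Sard's theorem, and they form an open set because $\Pi$ is proper. At a regular value in this neighborhood the signs of $J$ sum to one. So there are at least two solutions with $J>0$, in addition to the unstable one.
\end{proof}

\appendix
\section{A Priori Bounds}\label{app}
We prove Proposition~\ref{degree}. Both parts of the proof use the entropy flux
$$\eta=\log e+\Gamma\log u-\frac{he'}{e}.$$
Since $he''=e'+\sigma u'$ by \eqref{odesigma},
\begin{equation}\label{entropy}
\eta'=\frac{u'^2}{e}+\frac{he'^2}{e^2}\ge0.
\end{equation}

\subsection{Properness}
Let the data range over a compact subset of $(0,\infty)^5$. Constants below depend only on this set, $\Gamma$, and $h$.

Put $k_+=\max\{1,k\}$, so that $0<\gamma e+U\le k_+H$. If $c_2\le0$, then $H$ increases by \eqref{odeUH}, and $H\le H(L)$. If $c_2>0$, then $H'\le k_+H$, and $H\le H(0)e^{k_+L}$. Thus $u$ and $e$ are bounded above. Integrating the equation for $H$ then bounds $|c_2|$.

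Integrating $u'=u+p-c_1$ gives $c_1L\ge u_0-u_1$. For an upper bound on $c_1$, let $C_0=\sup u+\Gamma\sup e/u_1$, and suppose that $c_1>C_0$. Then $u'\le C_0-c_1<0$ wherever $u\ge u_1$. Following the solution backward from $x=L$, we find $u_0\ge u_1+L(c_1-C_0)$. So $c$ is bounded, and therefore so is $\eta(0)$.

By \eqref{entropy} and the upper bound on $u$,
$$he'/e\le\log e+\Gamma\log u-\eta(0)\le\log e+C_1.$$
Thus $e'<0$ wherever $e<\exp(-C_1)$. Since $e(L)=e_1$, it follows that $e\ge\min\{e_1,\exp(-C_1)\}$. Finally, $u'>0$ wherever $u<\Gamma\inf e/(1+|c_1|)$, which bounds $u$ from below.

The parameters $c$ are therefore bounded, and the orbits stay in a fixed compact subset of the open quadrant. By continuous dependence, the preimage of the compact set of data is compact.

\subsection{The Degree}
A smooth proper map into a connected oriented manifold has a degree, equal to the sum of the signs of its Jacobian over the preimage of any regular value \cite{OR}. Consider data with $(u_1,e_1)=(u_0,e_0)$. By \eqref{ode}, any solution has $e'(L)=e'(0)$, and hence $\eta(L)=\eta(0)$. By \eqref{entropy} it is constant, and this determines $c$. For the constant solution, \eqref{var} gives $J=u_0L^2+O(L^3)$, which is positive for small $L$. The degree is therefore one. \qed

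\end{document}
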